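\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsfonts,mathtools,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lip}{\operatorname{Lip}_0}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\compl}{\stackrel{c}{\hookrightarrow}}

\begin{document}
\title[A short proof of the large $\ell_1$-sum theorem]{A short proof of the large $\ell_1$-sum theorem for Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Candido and Guzm\'an that $\mathcal{F}(X)$ is isomorphic to $\left(\bigoplus_{\kappa}\mathcal{F}(X)\right)_{\ell_1}$ whenever $X$ is a Banach space of density $\kappa$. Two explicit formulas, built from one cut-off map, show that the sum is complemented in $\mathcal{F}(X)$. The argument is the same in every dimension, and it proves Kaufmann's theorem on countable sums instead of relying on it.
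\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Lipschitz-free space $\F(X)$ over a Banach space $X$, and its dual $\Lip(X)$. Isomorphisms between such spaces are usually obtained by Pe{\l}czy\'nski's decomposition method, so it is useful to know which sums of copies of itself $\F(X)$ can absorb.

Starting from Kalton's decomposition of a free space along dyadic annuli \cite[\S 4]{Kalton}, Kaufmann showed that $\F(X)$ is isomorphic both to its countable $\ell_1$-sum and to $\F(B_X)$, where $B_X$ is the closed unit ball \cite[Theorem 3.1 and Corollary 3.3]{Kauf}. His results were generalized in \cite{AACD}, and a recent exposition is \cite{Aliaga}. Candido and Guzm\'an \cite[Theorem 1]{CG} then raised the number of summands to the density of $X$.

\begin{theorem}\label{Main}
Let $X$ be a Banach space and let $\kappa$ be its density character. Then
\[\F(X)\sim \left(\bigoplus_{\kappa}\F(X)\right)_{\ell_1}.\]
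\end{theorem}

The only earlier proof known to us is the one in \cite{CG}, which takes the separable case from \cite{Kauf}. In the non-separable case it packs $\kappa$ balls into $B_X$, constructs a weak$^*$-continuous extension operator from their union, and identifies the free space over that union. It then invokes Kaufmann's isomorphism $\F(X)\sim\F(B_X)$, and through it Kalton's decomposition, as well as a theorem of H\'ajek and Novotn\'y on complemented copies of $\ell_1(\kappa)$ \cite[Proposition 3]{HajNov}.

Our purpose is to prove Theorem \ref{Main} directly from the definition of $\F(X)$, with none of these tools and no distinction of cases. We fix a Lipschitz map $q$ that is the identity on $B_X$ and vanishes outside $2B_X$. Its dilates $q_n$ give the finite telescoping sum
\[\delta(x)=\sum_{n\in\Z}\bigl(\delta(q_n(x))-\delta(q_{n-1}(x))\bigr).\]
To embed the $i$-th copy of $\F(X)$, we rescale the $n$-th term and move it to a unit ball reserved for the pair $(i,n)$. The same map $q$, centered at that ball, recovers the term.

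Several ideas here come from earlier work. Dyadic splitting is due to Kalton \cite{Kalton}, rescaling the pieces before applying the decomposition method is due to Kaufmann \cite{Kauf}, and the use of $\kappa$ disjoint balls is taken from \cite{CG}. The facts in Section \ref{Sec-Aux} are standard; in particular, the counting argument of Proposition \ref{Overlap} also appears in \cite[\S 3]{AACD}. Our contribution is the pair of formulas \eqref{DefU} and \eqref{DefV}. Since the cut-off acts inside $\delta$, the only estimate they need is the Lipschitz bound for $q$. Since the balls may lie anywhere in $X$, any maximal separated set supplies their centers.

For completeness we also derive the main application of Theorem \ref{Main}, namely \cite[Theorem 3]{CG}, whose separable case is \cite[Theorem 3.3]{CCD}. Here we only condense the argument of those papers.

\begin{theorem}\label{Lp}
Let $1\leq p\leq\infty$. Every infinite-dimensional $\mathcal{L}_p$-space $X$ of density $\kappa$ satisfies $\Lip(X)\sim\Lip(\ell_p(\kappa))$ when $p<\infty$, and $\Lip(X)\sim\Lip(c_0(\kappa))$ when $p=\infty$.
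\end{theorem}

Section \ref{Sec-Term} fixes the notation and Section \ref{Sec-Aux} records three elementary facts. Theorem \ref{Main} is proved in Section \ref{Sec-ell1}, and Theorem \ref{Lp} is deduced from it in Section \ref{Sec-ellinfty}.

\section{Terminology and Preliminaries}
\label{Sec-Term}

Throughout, $X$ is a real Banach space of density $\kappa$. Theorem \ref{Main} is trivial for $X=\{0\}$, so we assume $X\neq\{0\}$, and then $\kappa$ is infinite.

The space $\Lip(X)$ consists of the Lipschitz functions $f:X\to\R$ with $f(0)=0$, normed by the least Lipschitz constant $L(f)$. Evaluation at $x$ is denoted by $\delta(x)$, and $\F(X)$ is the closed linear span of $\delta(X)$ in $\Lip(X)^*$. The map $\delta$ is an isometry with $\delta(0)=0$, and $\F(X)^*=\Lip(X)$; see \cite{GK} or \cite[Chapter 3]{Weaver}.

Every Lipschitz map $f$ from $X$ to a Banach space $E$ with $f(0)=0$ has a \emph{linearization}, that is, an operator $\widehat f:\F(X)\to E$ with $\widehat f\circ\delta=f$ and $\|\widehat f\|\leq L(f)$. Indeed, for finite sums,
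\[\Bigl\|\sum_j t_jf(x_j)\Bigr\|=\sup_{\varphi\in B_{E^*}}\Bigl\langle \varphi\circ f,\sum_j t_j\delta(x_j)\Bigr\rangle\leq L(f)\Bigl\|\sum_j t_j\delta(x_j)\Bigr\|.\]

For Banach spaces $Y$ and $Z$, the notation $Y\sim Z$ means that they are linearly isomorphic. We write $Y\compl Z$ when there are bounded operators $U:Y\to Z$ and $V:Z\to Y$ with $VU=\Id_Y$. In that case $Z\sim Y\oplus W$, where $W=\ker V$. The basic step of Pe{\l}czy\'nski's method \cite{Pel} is the implication
\begin{equation}\label{Absorb}
Y\compl Z\ \text{ and }\ Y\sim Y\oplus Y\quad\Longrightarrow\quad Z\sim Y\oplus Z,
\end{equation}
which holds because $Z\sim Y\oplus W\sim Y\oplus Y\oplus W\sim Y\oplus Z$.

\section{Auxiliary Results}
\label{Sec-Aux}

\begin{proposition}\label{Cutoff}
There is a $2$-Lipschitz map $q:X\to B_X$ such that $q(x)=x$ if $\|x\|\leq1$ and $q(x)=0$ if $\|x\|\geq2$.
\end{proposition}
\begin{proof}
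Let $\theta(t)=\min\{1,\max\{0,2-t\}\}$ and $q(x)=\theta(\|x\|)x$. The values lie in $B_X$ because $t(2-t)\leq1$. Suppose that $\|x\|\leq\|y\|$. If $\|x\|\geq2$, then $q(x)=q(y)=0$. Otherwise $\theta(\|y\|)\leq2-\|x\|$, and since $\theta$ is $1$-Lipschitz,
\begin{align*}
\|q(x)-q(y)\|&\leq\bigl|\theta(\|x\|)-\theta(\|y\|)\bigr|\,\|x\|+\theta(\|y\|)\|x-y\|\\
&\leq\|x\|\,\|x-y\|+(2-\|x\|)\|x-y\|=2\|x-y\|.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{Overlap}
Let $(f_j)$ be a family of $L$-Lipschitz maps from $X$ to a Banach space. If at most $k$ of them are nonzero at each point, then $\sum_jf_j$ is $2kL$-Lipschitz.
\end{proposition}
\begin{proof}
For $x,y\in X$, at most $2k$ of the differences $f_j(x)-f_j(y)$ are nonzero, and each has norm at most $L\|x-y\|$.
\end{proof}

\begin{proposition}\label{Centers}
There are points $a_{i,n}\in X$, indexed by $(i,n)\in\kappa\times\Z$, at distance at least $4$ from each other and from the origin.
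\end{proposition}
\begin{proof}
Let $A$ be maximal among the subsets of $X$ that contain $0$ and have mutual distances at least $4$. Every point of $X$ lies within distance $4$ of $A$. Hence $A$ is infinite and $\bigcup_{m\geq1}m^{-1}A$ is dense in $X$. Therefore $|A\setminus\{0\}|\geq\kappa=|\kappa\times\Z|$.
\end{proof}

\section{On $\ell_1$-sums of Lipschitz-free spaces}
\label{Sec-ell1}

Put $Y=\left(\bigoplus_{\kappa}\F(X)\right)_{\ell_1}$ and, for $i\in\kappa$, let $J_i:\F(X)\to Y$ be the inclusion of the $i$-th summand.

\begin{lemma}\label{Factorization}
There are operators $U:Y\to\F(X)$ and $V:\F(X)\to Y$ such that $VU=\Id_Y$, $\|U\|\leq16$ and $\|V\|\leq4$.
\end{lemma}
\begin{proof}
Take $q$ and $(a_{i,n})$ from Propositions \ref{Cutoff} and \ref{Centers}. For $n\in\Z$ let $q_n(x)=2^nq(2^{-n}x)$. This is a $2$-Lipschitz map into $2^nB_X$, with $q_n(x)=x$ if $\|x\|\leq2^n$ and $q_n(x)=0$ if $\|x\|\geq2^{n+1}$. Define $u_i:X\to\F(X)$, for $i\in\kappa$, and $v:X\to Y$ by
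\begin{align}
u_i(x)&=\sum_{n\in\Z}2^n\Bigl(\delta\bigl(a_{i,n}+2^{-n}q_n(x)\bigr)-\delta\bigl(a_{i,n}+2^{-n}q_{n-1}(x)\bigr)\Bigr),\label{DefU}\\
v(y)&=\sum_{(i,n)\in\kappa\times\Z}2^{-n}J_i\,\delta\bigl(2^nq(y-a_{i,n})\bigr).\label{DefV}
\end{align}

The $n$-th term of \eqref{DefU} is $4$-Lipschitz. It vanishes unless $2^{n-1}<\|x\|<2^{n+1}$, since otherwise $q_n(x)=q_{n-1}(x)$. Thus $u_i(0)=0$, and at most two terms are nonzero at each point. By Proposition \ref{Overlap}, $u_i$ is $16$-Lipschitz. So $U((\mu_i)_i)=\sum_i\widehat{u_i}(\mu_i)$ defines an operator $U:Y\to\F(X)$ with $\|U\|\leq16$.

The $(i,n)$-th term of \eqref{DefV} is $2$-Lipschitz and vanishes outside the open ball of radius $2$ about $a_{i,n}$. These balls are pairwise disjoint and do not contain $0$. Thus $v(0)=0$ and, by Proposition \ref{Overlap}, $v$ is $4$-Lipschitz. We let $V=\widehat v$.

If $\|z\|\leq2^n$, then only the $(i,n)$-th term of \eqref{DefV} can be nonzero at $a_{i,n}+2^{-n}z$, and $q(2^{-n}z)=2^{-n}z$. Hence
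\[V\delta(a_{i,n}+2^{-n}z)=2^{-n}J_i\delta(z).\]
Applying this to the finite sum \eqref{DefU}, with $z=q_n(x)$ and $z=q_{n-1}(x)$, we get
\[VUJ_i\delta(x)=Vu_i(x)=\sum_{n\in\Z}J_i\bigl(\delta(q_n(x))-\delta(q_{n-1}(x))\bigr)=J_i\delta(x).\]
The last sum telescopes, because $q_n(x)=x$ for all large $n$ and $q_n(x)=0$ for all sufficiently negative $n$. The vectors $J_i\delta(x)$ span a dense subspace of $Y$, so $VU=\Id_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
As $\kappa$ is infinite, relabeling the summands gives $Y\sim Y\oplus Y$ and $Y\sim Y\oplus\F(X)$. By Lemma \ref{Factorization} and \eqref{Absorb},
\[\F(X)\sim Y\oplus\F(X)\sim Y.\qedhere\]
\end{proof}

\begin{remark}
For every cardinal $1\leq\lambda\leq\kappa$, the $\ell_1$-sum of $\lambda$ copies of $Y$ is isometric to $Y$. So Theorem \ref{Main} also holds with $\lambda$ summands, as observed in \cite{CG}. The choice $\lambda=\aleph_0$ is Kaufmann's theorem, which was not used above.
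\end{remark}

\section{On $\ell_\infty$-sums of Lipschitz function spaces}
\label{Sec-ellinfty}

Taking duals in Theorem \ref{Main} gives
\begin{equation}\label{Dual}
\Lip(X)\sim\left(\bigoplus_{\kappa}\Lip(X)\right)_{\ell_\infty}.
\end{equation}

Recall that $X$ is an $\mathcal{L}_p$-space if, for some constant $\lambda$, each finite subset of $X$ lies in a subspace $\lambda$-isomorphic to some $\ell_p^n$. Examples of density $\kappa$ are $\ell_p(\kappa)$ for $p<\infty$, and $c_0(\kappa)$ for $p=\infty$. An infinite-dimensional $\mathcal{L}_p$-space contains uniformly complemented, uniformly isomorphic copies of all the spaces $\ell_p^n$. For $p<\infty$ it even contains a complemented copy of $\ell_p$ \cite[Proposition 7.3]{LP}, and for $p=\infty$ the assertion follows from the definition and the Hahn--Banach theorem.

\begin{proof}[Proof of Theorem \ref{Lp}]
It suffices to show that $\Lip(X)\sim\Lip(X')$ for any two infinite-dimensional $\mathcal{L}_p$-spaces $X$ and $X'$ of density $\kappa$. Let $D\ni0$ be a dense subset of $X$ of cardinality $\kappa$, and let $\varGamma$ be the set of its finite subsets, so that $|\varGamma|=\kappa$. Fix an ultrafilter $\mathcal{U}$ on $\varGamma$ that contains $\{F\in\varGamma:x\in F\}$ for every $x\in D$.

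By the preceding paragraph there is a constant $C$ with the following property. Each $F\in\varGamma$ lies in a subspace $E_F$ of $X$ for which there are operators $A_F:E_F\to X'$ and $B_F:X'\to E_F$, of norm at most $C$, with $B_FA_F=\Id_{E_F}$. For $f\in\Lip(X)$ and $g=(g_F)_F\in\left(\bigoplus_{\varGamma}\Lip(X')\right)_{\ell_\infty}$, put
\[Tf=(f\circ B_F)_{F\in\varGamma},\qquad Sg(x)=\lim_{\mathcal{U}}g_F(A_Fx)\quad(x\in D).\]
The limit exists, since $g_F(A_Fx)$ is defined whenever $x\in F$ and is bounded by $C\|g\|\|x\|$. The function $Sg$ is $C\|g\|$-Lipschitz on $D$ and vanishes at $0$, so it extends uniquely to an element of $\Lip(X)$. Thus $S$ and $T$ are operators of norm at most $C$, and $STf=f$. By \eqref{Dual} applied to $X'$, we obtain $\Lip(X)\compl\Lip(X')$.

Also by \eqref{Dual}, $\Lip(X)$ is isomorphic to its square, so \eqref{Absorb} yields $\Lip(X')\sim\Lip(X)\oplus\Lip(X')$. Exchanging $X$ and $X'$ shows that $\Lip(X)$ is isomorphic to the same sum.
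\end{proof}

\begin{thebibliography}{99}

\bibitem{AACD} F. Albiac, J. L. Ansorena, M. C\'uth and M. Doucha, \emph{Lipschitz free spaces isomorphic to their infinite sums and geometric applications}, Trans. Amer. Math. Soc. \textbf{374} (2021), 7281--7312.

\bibitem{Aliaga} R. J. Aliaga, \emph{Isomorphisms between Lipschitz and Lipschitz-free spaces}, preprint (2026), arXiv:2612.39652.

\bibitem{CCD} L. Candido, M. C\'uth and M. Doucha, \emph{Isomorphisms between spaces of Lipschitz functions}, J. Funct. Anal. \textbf{277} (2019), 2697--2727.

\bibitem{CG} L. Candido and H. H. T. Guzm\'an, \emph{On large $\ell_1$-sums of Lipschitz-free spaces and applications}, Proc. Amer. Math. Soc. \textbf{151} (2023); arXiv:2202.09932.

\bibitem{GK} G. Godefroy and N. J. Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. \textbf{159} (2003), 121--141.

\bibitem{HajNov} P. H\'ajek and M. Novotn\'y, \emph{Some remarks on the structure of Lipschitz-free spaces}, Bull. Belg. Math. Soc. Simon Stevin \textbf{24} (2017), 283--304.

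\bibitem{Kalton} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. \textbf{55} (2004), 171--217.

\bibitem{Kauf} P. L. Kaufmann, \emph{Products of Lipschitz-free spaces and applications}, Studia Math. \textbf{226} (2015), 213--227.

\bibitem{LP} J. Lindenstrauss and A. Pe{\l}czy\'nski, \emph{Absolutely summing operators in $\mathcal{L}_p$-spaces and their applications}, Studia Math. \textbf{29} (1968), 275--326.

\bibitem{Pel} A. Pe{\l}czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. \textbf{19} (1960), 209--228.

\bibitem{Weaver} N. Weaver, \emph{Lipschitz Algebras}, 2nd ed., World Scientific, 2018.

\end{thebibliography}

\end{document}
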